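\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}

\begin{document}
\title{Hamiltonian looping of the numbers game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gashi, Schedler, and Speyer proved that a looping numbers game can be played from any configuration to any other in its Weyl orbit. They left open Eriksson's assertion that the orbit can be traversed by a Hamiltonian cycle. We show that the assertion is false in general, and that it is true for every regular orbit in the two infinite simply-laced families $\widetilde{A_n}$ and $\widetilde{D_n}$. The counterexamples are the regular orbits of types $\widetilde{C_2}$ and $\widetilde{G_2}$, and certain nonregular orbits of types $A$, $D$, and $E$. For every extended Dynkin graph, we show that each regular orbit is a disjoint union of cycles of the game.
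\end{abstract}

\maketitle

\section{Introduction}

\subsection{The numbers game}

Let $\Gamma$ be an extended Dynkin graph with vertex set $I$, standard Cartan matrix $(c_{ij})$, and affine Weyl group $W$. Mozes's game of numbers \cite{Mo} is played on \emph{configurations} $v\in\R^I$, whose entries are called \emph{amplitudes}. If $v_i<0$, the player may \emph{fire} the vertex $i$. This replaces $v$ by its image under the simple reflection $s_i$:
\[
(s_iv)_j=v_j-c_{ij}v_i .
\]
See \cite[\S 4.3]{BB} for background. Let $\delta\in\Z_{>0}^I$ be the null root, so that $\delta\cdot v$ is unchanged by firing. We call $v$ \emph{looping} if $v\neq0$ and $\delta\cdot v=0$. In this case the orbit $Wv$ is finite and the game never ends.

Let $\cG(v)$ be the directed graph on $Wv$ whose edges are the moves of the game. Our starting point is the following result.

\begin{thm}[{\cite[Theorem 3.1]{GSS}}]\label{known}
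If $v$ is looping, then $\cG(v)$ is strongly connected.
\end{thm}

Hivert, Schilling, and Thi\'ery \cite[Theorem 4.2]{HST} proved this in the language of affine $0$-Hecke algebras. For generic looping $v$, the same graph underlies a Markov chain studied by Lam \cite{La}.

\subsection{Motivation and results}

As recorded in \cite[\S 1.2]{GSS}, Eriksson \cite{Er} asserted something much stronger than Theorem \ref{known}: that $\cG(v)$ has a Hamiltonian cycle. The authors of \cite{GSS} could neither prove nor refute this, and we know of no later progress. Call $v$ \emph{regular} if no configuration in $Wv$ has an amplitude equal to zero. A generic looping configuration is regular.

\begin{thm}\label{main}
Let $v$ be a looping configuration on $\Gamma$.
\begin{enumerate}
\item[(i)] Suppose that $\Gamma$ is $\widetilde{A_n}$ $(n\geq1)$ or $\widetilde{D_n}$ $(n\geq4)$, and that $v$ is regular. Then one can play from $v$ back to $v$, passing through every configuration of $Wv$ exactly once.
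\item[(ii)] No such play exists if $\Gamma$ is $\widetilde{C_2}$ or $\widetilde{G_2}$ and $v$ is regular. If $\Gamma$ is $\widetilde{D_n}$, $\widetilde{E_n}$, or $\widetilde{A_{n-1}}$ with $n$ composite, then there is a nonregular looping $v$ for which no such play exists.
\item[(iii)] For every $\Gamma$ and every regular $v$, the vertices of $\cG(v)$ can be partitioned into directed cycles.
\end{enumerate}
\end{thm}

In type $A$, part (i) says that the $n!$ permutations can be listed cyclically so that each step sorts one descent, where the last position counts as preceding the first. The case $n=5$ is the pentagon of the 1986 olympiad problem from which the game arose. We do not decide whether regular orbits are Hamiltonian in the remaining types, namely $\widetilde{B_n}$ and $\widetilde{C_n}$ for $n\geq3$, $\widetilde{E_n}$, and $\widetilde{F_4}$.

If directions are ignored, a regular orbit has a Hamiltonian cycle by the theorem of Conway, Sloane, and Wilks \cite{CSW} on finite reflection groups. The difficulty here is that moves cannot be undone. As in the Steinhaus--Johnson--Trotter listing of permutations (see \cite{Mu}), we use induction, letting extreme entries travel past the others. In type $A$ (\S\ref{secA}) both the largest and the smallest entry travel. The level-by-level analysis used there adapts a standard method for products of directed cycles \cite{TE,CW}. In type $D$ (\S\ref{secD}) only the largest entry travels, but a parity obstruction leads us to carry two cycle partitions through the induction. In \S\ref{secother} we prove parts (ii) and (iii), the latter using the dual graded graphs of Lam and Shimozono \cite{LS}.

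\section{Preliminaries on orbits and covers}

Let $\Gamma_0\subset\Gamma$ be the Dynkin graph obtained by deleting an extending vertex, and let $W_0$ be its Weyl group. On the hyperplane $\delta\cdot v=0$, the group $W$ acts through the reflection representation of $W_0$. A regular orbit therefore has $|W_0|$ elements, exactly one of which is positive on $\Gamma_0$. The signs of the amplitudes of a configuration depend only on its Weyl chamber. So all regular looping $v$ have isomorphic graphs $\cG(v)$, and we may work with whichever one is convenient.

All paths and cycles are directed, while \emph{connected} refers to the underlying undirected graph. A \emph{cover} of a directed graph is a set $X$ of edges forming disjoint cycles that together contain every vertex. We write $c(X)$ for the number of cycles. We use two facts about permutations. Exchanging the heads of two edges changes $c(X)$ by one. Cyclically permuting the heads of three edges that lie on three different cycles merges those cycles into one.

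\section{Hamiltonian looping in type $A$}\label{secA}

For $\widetilde{A_1}$ the graph is a cycle of length two, so let $\Gamma=\widetilde{A_{n-1}}$ with $n\geq3$. Place \emph{particles} $1,\dots,n$ on the sites $\Z/n$, with $x_i$ at site $i$, and take the amplitudes to be $x_{i+1}-x_i$. We call the space between sites $i$ and $i+1$ the \emph{gap} $i$. Firing it exchanges $x_i$ and $x_{i+1}$, and is allowed when $x_i>x_{i+1}$. Call the resulting graph $\cA_n$. In this section, we prove:

\begin{thm}\label{thmA}
The graph $\cA_n$ has a Hamiltonian cycle for all $n\geq3$.
\end{thm}

For $\kappa\in\{1,2\}$ dividing $n$, let $\cA_n^\kappa$ be the quotient of $\cA_n$ by rotation through $\kappa$ sites. Thus the vertices of $\cA_n^1$ are cyclic orders. The particle $n$ only moves forward. Hence a Hamiltonian cycle of $\cA_n^\kappa$ containing $\nu$ moves of this particle lifts to a Hamiltonian cycle of $\cA_n$ whenever
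\begin{equation}\label{lift}
\gcd(\nu,n)=\kappa .
\end{equation}

A \emph{lap} in $\cA_n^1$ is a path consisting of $n-2$ moves of the particle $n$. It has $n-1$ vertices, and one more move of $n$ leads back to its first vertex. We will prove the following by induction from $n-2$ to $n$, together with Theorem \ref{thmA}.

\begin{prop}\label{propA}
For $n\geq5$, the graph $\cA_n^1$ has a Hamiltonian cycle. If $n$ is even, the cycle can be chosen to contain $n/2+1$ vertex-disjoint laps.
\end{prop}

\subsection{The fibers}

Put $m=n-2$ and assume $m\geq4$. Deleting the particles $1$ and $n$ sends a vertex of $\cA_n^\kappa$ to a cyclic order $u$ of the remaining particles, which we regard as a vertex of $\cA_m^1$. Number the gaps of $u$ consecutively by $\Z/m$.

For $\kappa=1$, a vertex over $u$ is a pair $(p,d)$. Here $p\in\Z/m$ is the gap of $u$ containing $1$, and $d\in\{0,\dots,m\}$ is the number of particles passed in going forward from $1$ to $n$. So $n$ lies in the gap $p+d$. There are three kinds of moves:
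\begin{itemize}
\item the particle $n$ moves forward, giving $(p,d+1)$, with $d+1$ read modulo $m+1$;
\item if $d\neq m$, the particle $1$ moves backward, giving $(p-1,d+1)$;
\item a legal move of $u$ is made at a gap $g\notin\{p,p+d\}$, leaving $(p,d)$ unchanged.
\end{itemize}
For $\kappa=2$, rotation through one site is an odd permutation, so a vertex over $u$ is determined by $(p,d)$ and its sign as a permutation. Since $m+1$ is odd, we can combine $d$ and the sign into one residue modulo $2(m+1)$.

In both cases the \emph{fiber} over $u$ is $\Z/m\times\Z/\kappa(m+1)$. We call the second coordinate the \emph{level}. There are \emph{straight} edges $(p,\lambda)\to(p,\lambda+1)$ at every level. There are \emph{slanted} edges $(p,\lambda)\to(p-1,\lambda+1)$ at the $\kappa m$ levels $\lambda\not\equiv m\pmod{m+1}$, which we call \emph{free}.

A \emph{visit} at level $\lambda$ consists of an \emph{entry} $(p,\lambda+1)$ and an \emph{exit} $(p-j,\lambda)$, where $0\leq j<m$, and $j=0$ if $\lambda$ is not free. The visit is \emph{trivial} if $j\in\{0,m-1\}$.

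\begin{lemma}\label{fiber}
\begin{enumerate}
\item[(i)] Given one visit, with $j$ or $m$ even, there is a Hamiltonian path of the fiber from the entry to the exit. It has $j+km$ slanted edges, where $k=1$ for even $j$ and $k=m-2$ for odd $j$. If $\kappa=2$, we may also replace $k$ by $k+m$.
\item[(ii)] Let $m$ be even. Given two visits at different levels, one of them trivial, the fiber can be partitioned into two paths, each going from the entry of one visit to the exit of the other.
\item[(iii)] Fix a trivial visit and a different free level $\lambda$, and consider a second visit with entry $(p,\lambda+1)$ and $j=1$. For all but at most one $p$, the fiber can be partitioned into two paths, each going from the entry of a visit to the exit of the same visit.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the exit of each visit to its entry by a fictitious edge. At the level $\lambda$ of a visit, use this edge, the slanted edges leaving $(p,\lambda),\dots,(p-j+1,\lambda)$, and straight edges from the other vertices. At each remaining level, use either all the straight edges or all the slanted edges. This gives a cover of the fiber.

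Rename the position $p-i$ as $i$. A slanted level acts on positions as $\sigma\colon i\mapsto i+1$, and the level of the visit acts as the cycle $\gamma_j=(0,1,\dots,j)$. Since $\gamma_0=1$ and $\gamma_{m-1}=\sigma$, the level of a trivial visit acts like a straight or a slanted level. In (ii) and (iii), let $p,\lambda,j$ refer to the other visit. If $k$ levels other than $\lambda$ act as $\sigma$, then the cycles of the cover correspond to those of $\sigma^k\gamma_j$. At least $m-2$ free levels carry no visit, so we can arrange any $k$ with $1\leq k\leq m-2$. In (i) with $\kappa=2$, we can arrange any $k\leq2m-1$.

For even $j$, and for odd $j$ with $m$ even, we have respectively
\begin{align*}
\sigma\gamma_j&=(0,2,\dots,j,\ 1,3,\dots,j-1,\ j+1,j+2,\dots,m-1),\\
\sigma^{m-2}\gamma_j&=(j-1,j-2,\dots,0,\ m-1,m-3,\dots,j,\ m-2,m-4,\dots,j+1).
\end{align*}
Both are $m$-cycles. Deleting the fictitious edges proves (i) and (ii).

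For (iii), take $k=1$. Then $\sigma\gamma_1=(1)(0,2,3,\dots,m-1)$, and the fictitious edge of the second visit lies on the short cycle. That cycle meets each level once, at a position differing from $p$ by a constant. So for all but one $p$, the other fictitious edge lies on the long cycle.
\end{proof}

\begin{rem}\label{laps}
Suppose that $\kappa=1$ and that each visit in (i) or (ii) has $j=0$. Then the cycle constructed above consists of $m$ laps joined by slanted edges. Each visit destroys at most one of these laps.
\end{rem}

\subsection{Assembling the fibers}

Let $u_1\to\dots\to u_L\to u_1$ be a closed walk through all vertices of $\cA_m^1$, with $L$ divisible by $m+1$. Lift it to a play in $\cA_m$, and let $g_t$ be the gap fired at time $t$, on leaving $u_t$. The play rotates the initial arrangement through some number $\tau$ of sites, and we put $g_{t+L}=g_t+\tau$. Let $d_t\in\{0,\dots,m\}$ be the residue of $-t$ modulo $m+1$. A \emph{schedule} is a sequence $p_t\in\Z/m$ with $p_{t+L}=p_t+\tau$ such that
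\begin{equation}\label{sched}
g_t\notin\{p_t,\,p_t+d_t\},\qquad\text{and}\qquad p_t=p_{t-1}\ \text{ whenever } d_t=m.
\end{equation}
For $d_t\neq m$, call a value of $p_t$ \emph{admissible} if it satisfies the first condition, and also differs from $g_{t+1}$ in the case $d_t=0$. At most two values are inadmissible at each time. A schedule amounts to an independent choice of an admissible value at each time $t\in\{1,\dots,L\}$ with $d_t\neq m$.

A schedule defines a visit at time $t$ to the fiber over $u_t$, with entry $(p_{t-1},d_{t-1})$, exit $(p_t,d_t)$, and $j_t\equiv p_{t-1}-p_t$. If $\kappa=2$, we take all entries to be even permutations and all exits to be odd. By \eqref{sched}, each exit is joined to the next entry by a move. We will fill in the fibers using Lemma \ref{fiber} to obtain a Hamiltonian cycle of $\cA_n^\kappa$. For such a cycle,
\begin{equation}\label{nu}
\nu=\kappa(n-1)!-L-\#\{\text{slanted edges used}\}.
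\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA} and Proposition \ref{propA}]
All explicit plays below start from the arrangement $x_i=i+1$, $i=0,1,\dots$, and are given by listing the gaps fired.

\smallskip\noindent\emph{The cases $n=3,4,5$.} The plays
\[
20,\qquad 320123\,031230,\qquad 432012\,043041\,231012\,434024
\]
are Hamiltonian cycles of $\cA_3^1$, $\cA_4^2$, and $\cA_5^1$, as one checks by carrying them out. Each has $\nu\equiv2\pmod n$, so \eqref{lift} holds.

\smallskip\noindent\emph{The case $n=6$.} Take $L=10$ and
\[
(g_t)=30213\,20302,\qquad (p_t)=23330\,02220,\qquad \tau=2.
\]
This is a schedule. The vertices $u_1$ and $u_{10}$ occur once, and $u_t=u_{t+4}$ for $2\leq t\leq5$. The visits at times $2,\dots,5$ are trivial. Apply Lemma \ref{fiber}(ii) to these four fibers and Lemma \ref{fiber}(i) to the other two. The two passes through $u_2,\dots,u_5$ are exchanged an even number of times, so we obtain a Hamiltonian cycle of $\cA_6^\kappa$. For $\kappa=1$, the fibers over $u_1$ and $u_4$ supply at least $3+2$ laps, by Remark \ref{laps}. For $\kappa=2$, the number $\nu$ is even, and replacing $k$ by $k+4$ over $u_1$ changes it by $16$. So we can arrange \eqref{lift}.

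\smallskip\noindent\emph{The case $n=7$.} Use the above cycle of $\cA_5^1$, for which $L=24$ and $\tau=2$, with the schedule
\[
(p_t)=111123\,311123\,312223\,312233 .
\]
All $j_t$ are even, and their sum is $38$. Lemma \ref{fiber}(i) gives a Hamiltonian cycle of $\cA_7^1$ with $\nu=720-24-120-38=538$, which is prime to $7$.

\smallskip\noindent\emph{Odd $n\geq9$.} Take the walk to be a Hamiltonian cycle of $\cA_m^1$. Its length $L=(m-1)!$ is divisible by the composite number $m+1$. We seek a schedule with every $j_t$ even. Fix an admissible $p_0$ and put $h=(m-1)/2\geq3$. Write $p_t=p_0-2q_t$, where $q_0=0$ and $q_t-q_{t-1}=j_t/2\in\{0,\dots,h\}$. Let $Q_t\subset\Z$ be the set of values of $q_t$ that can be reached by admissible choices.

If $d_t=m$, then $Q_t=Q_{t-1}$. Otherwise the inadmissible integers form at most two classes modulo $m$, so successive admissible integers differ by at most $3$. By induction, $Q_t$ is the set of all admissible integers in $[\min Q_{t-1},\,\max Q_{t-1}+h]$. The two classes can be adjacent only if $d_t\in\{0,2,m-2\}$. Hence the width $\max Q_t-\min Q_t$ changes by at least $h-4$ at those times, and by at least $h-2$ at the other times with $d_t\neq m$. Over $m+1$ steps it grows by at least $m(h-2)-6\geq1$. Thus $Q_L$ has width at least $(m-1)!/(m+1)\geq mn$.

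The condition $p_L=p_0+\tau$ asks that $q_L$ lie in one admissible class modulo $m$. It is therefore met by $n$ elements of $Q_L$ in an arithmetic progression of difference $m$. Each gives a Hamiltonian cycle of $\cA_n^1$, with $\nu=(n-1)!-L-mL-2q_L$. Since $2m$ is prime to $n$, one of them satisfies \eqref{lift}.

\smallskip\noindent\emph{Even $n\geq8$.} Start from the cycle of $\cA_m^1$ given by Proposition \ref{propA}. If $m+1$ is composite, it divides $(m-1)!$, and we take this cycle as the walk. If $m+1$ is prime, then $(m-1)!\equiv1\pmod{m+1}$ by Wilson's theorem. In that case we traverse each of $m/2+1$ disjoint laps twice in succession, which adds $(m/2+1)(m-1)\equiv-1$ to the length.

Call the $2m-2$ times spent on a doubled lap a \emph{block}. We first choose the schedule on a block. Renumber times and gaps so that the block is $1\leq t\leq2m-2$ and $g_t=t$ for $t\leq2m-3$. The visits at times $t$ and $t+m-1$ are to the same fiber, at different levels. Put $a_t=p_t-t$ and $b_t=a_t+d_t$, modulo $m$. For $t\leq 2m-3$, the first condition in \eqref{sched} says that both are nonzero.

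Choose $a_2\in\{3,4\}$ with $b_2\neq0$. For $3\leq t\leq m+1$, proceed as follows:
\[
\begin{array}{l|c|c}
 & j_t & (a_t-a_{t-1},\ b_t-b_{t-1})\\ \hline
d_t=m & 0 & (-1,-1)\\
d_t\neq m,\ b_{t-1}=1 & 0 & (-1,-2)\\
\text{otherwise} & m-1 & (0,-1).
\end{array}
\]
Each of the first two cases occurs at most once in these $m-1$ steps, so $1\leq a_t\leq4$. In the first case $b_{t-1}=a_{t-1}\geq2$, so $b_t$ never vanishes. If $d_2=m$, then $p_1$ is determined, and $a_1\in\{4,5\}$ is nonzero because $m\geq6$. Likewise, if $d_{m+2}=m$, then $a_{m+2}=a_{m+1}-1\geq1$. So these choices are admissible, and every fiber of the block now has a trivial visit.

Let $t^*=m+4$ if $d_{m+2}$ or $d_{m+3}$ equals $m$, and let $t^*=m+3$ otherwise. Then $t^*$ lies in the block, $d_{t^*}\neq m$, and $p_{t^*-1}$ is not yet determined. Put $p_{t^*-1}=p$ and $p_{t^*}=p-1$. Admissibility excludes at most four values of $p$, and Lemma \ref{fiber}(iii) excludes at most one more. Since $m\geq6$, some $p$ remains. None of these choices determines a value $p_t$ outside the block.

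Choose all the remaining $p_t$ admissibly. In each block, apply Lemma \ref{fiber}(iii) to the fiber visited at time $t^*$, and Lemma \ref{fiber}(ii) to the other $m-2$ fibers. The two passes are exchanged an even number of times, so the fibers of the block are traversed by one path. Applying Lemma \ref{fiber}(i) to all other fibers gives a Hamiltonian cycle of $\cA_n^\kappa$.

There is a stretch of at least $(m-1)!/(m/2+1)-(m-1)\geq2n$ consecutive times outside the blocks. It contains a time with $d_t=m$, and hence with $j_t=0$. For $\kappa=1$, that fiber supplies $n-3\geq n/2+1$ laps. This proves the proposition.

Now let $\kappa=2$, so that $\nu$ is even. Replacing $k$ by $k+m$ in one fiber of the stretch decreases $\nu$ by $m^2\equiv4\pmod n$. We can thus reach $\nu\equiv2\pmod n$, unless $4$ divides both $n$ and $\nu$. So suppose that $4\mid n$. Take times $t-1,t,t+1$ in the stretch at which $d\notin\{0,m\}$. Choose admissible values with $p_{t-1}-p_{t+1}=2$, which is possible as $m>4$. Then $j_t+j_{t+1}$ equals $2$ if $j_t\leq2$, and equals $m+2$ if $j_t\geq3$. Each range has at least three elements, so each is realized by an admissible $p_t$. Since $j_t\equiv j_{t+1}\pmod2$, the two fibers use the same $k$, and together they have $j_t+j_{t+1}+2km$ slanted edges. As $m\equiv2\pmod4$, formula \eqref{nu} shows that one of the two choices has $\nu\equiv2\pmod4$. Hence \eqref{lift} can be arranged in all cases.
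\end{proof}

\section{Hamiltonian looping in type $D$}\label{secD}

Let $n\geq4$. We represent a regular orbit of type $\widetilde{D_n}$ by the signed permutations $x=(x_1,\dots,x_n)$ with an even number of negative entries. The amplitudes are $x_1+x_2$, the differences $x_{i+1}-x_i$, and $-x_{n-1}-x_n$. So the moves are:
\begin{itemize}
\item $s_0$ replaces $(x_1,x_2)$ by $(-x_2,-x_1)$, if $x_1+x_2<0$;
\item $s_i$, for $1\leq i<n$, exchanges $x_i$ and $x_{i+1}$, if $x_i>x_{i+1}$;
\item $s_n$ replaces $(x_{n-1},x_n)$ by $(-x_n,-x_{n-1})$, if $x_{n-1}+x_n>0$.
\end{itemize}
Call this graph $\cD_n$. In this section, we prove:

\begin{thm}\label{thmD}
The graph $\cD_n$ has a Hamiltonian cycle for all $n\geq4$.
\end{thm}

We call $s_0,s_1$ \emph{left} moves, $s_{n-1},s_n$ \emph{right} moves, and the others \emph{middle} moves. Write $x^\flat$ and $x^\sharp$ for the result of negating the first and the last entry, respectively. The involution $\omega x=x^{\flat\sharp}$ is an automorphism of $\cD_n$ without fixed points. It exchanges $s_0$ with $s_1$, and $s_{n-1}$ with $s_n$. A bar denotes the quotient by $\omega$.

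\subsection{From two covers of $\cD_m$ to a cover of $\cD_{m+1}$}

Let $m\geq4$ and $N=m+1$. For $y\in\cD_m$, define four vertices of $\cD_N$:
\[
L_0(y)=(N,y),\quad L_1(y)=(-N,y^\flat),\quad R_0(y)=(y,N),\quad R_1(y)=(y^\sharp,-N).
\]
Let $A(y)$ be the path obtained by inserting $N$ into $y$ at positions $2,\dots,m$ in turn. Let $B(y)$ be the path obtained by inserting $-N$ into $y^\sharp$ at positions $m,\dots,2$. We call these paths \emph{runs}. Each consists of $m-2$ middle moves. Every vertex of $\cD_N$ has now been listed exactly once, and the moves of the entry $\pm N$ follow the pattern
\begin{equation}\label{track}
L(y)\to A(y)\to R(y)\to B(y)\to L(\omega y)\to A(\omega y)\to R(\omega y)\to B(\omega y)\to L(y).
\end{equation}
Here each $L$ or $R$ may be given either subscript.

An edge $y\to y'$ of $\cD_m$ also has \emph{left lifts} $L_c(y)\to L_c(y')$ and \emph{right lifts} $R_c(y)\to R_c(y')$. Both values of $c$ give an edge of $\cD_N$, with these exceptions: a left lift of $s_0$ requires $c=1$, and one of $s_1$ requires $c=0$; a right lift of $s_{m-1}$ requires $c=0$, and one of $s_m$ requires $c=1$. Right lifts of middle moves are middle moves. A right lift is a left move exactly when the original edge is.

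Let $X$ and $Y$ be covers of $\cD_m$. Choose a left lift of each edge of $X$ and a right lift of each edge of $Y$, and record the subscripts as \emph{labels} $\xi\colon X\to\{0,1\}$ and $\eta\colon Y\to\{0,1\}$. Thus $\xi$ can be chosen freely except on left moves, and $\eta$ except on right moves. Take these lifts and all the runs. At each pair $L(y)$ or $R(y)$, one vertex still needs an incoming edge and one still needs an outgoing edge. Supply these edges from \eqref{track}. The result is a cover $Z=Z(X,Y)$ of $\cD_N$, which depends on the labels.

Call $y$ a \emph{left junction} if $\xi$ differs on the two edges of $X$ at $y$. Define \emph{right junctions} similarly, using $\eta$ and $Y$. At a left junction, the incoming lift continues into $A(y)$, and $B(\omega y)$ continues into the outgoing lift. At any other $y$, the lift of $X$ and the route \eqref{track} pass through $L(y)$ without meeting. The situation at $R(y)$ is analogous.

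Suppose that $X$ and $Y$ are $\omega$-invariant. We call the labels \emph{equivariant} if each edge and its image under $\omega$ have opposite labels. In that case $Z$ is $\omega$-invariant, since $\omega L_c(y)=L_{1-c}(\omega y)$ and $\omega R_c(y)=R_{1-c}(\omega y)$.

\begin{lemma}\label{parity}
Modulo $2$, we have $c(Z)\equiv c(X)+c(Y)$. For equivariant labels, we also have
\[
c(\bar Z)\equiv c(\bar X)+c(\bar Y)+c(X)+c(Y).
\]
\end{lemma}

\begin{proof}
Start from a copy of $X$, a copy of $Y$, and one cycle \eqref{track} for each of the $2^{m-2}m!$ vertices of $\bar\cD_m$. We obtain $Z$ by exchanging the heads of two edges at each junction. Each cycle of $X$ has an even number of left junctions, and similarly for $Y$. This gives the first formula. A cycle of $\bar X$ has an odd number of left junctions exactly when its preimage is a single cycle. The number of such cycles is congruent to $c(X)$. The same holds for $\bar Y$, and the second formula follows.
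\end{proof}

In particular, $Z(X,X)$ is never a Hamiltonian cycle. This is why we need two covers.

\begin{lemma}\label{sweep}
Let $X,Y$ be $\omega$-invariant, and let $P$ be a path in $\bar X\cap\bar Y$ containing a middle move. Fix equivariant labels on the edges of $\bar X$ and $\bar Y$ that enter the first vertex of $P$ or leave its last vertex. Then $P$ can be labeled equivariantly so that each of its vertices is a left or a right junction.

For any such labeling, the part of $\bar Z$ over $P$ consists of two paths, which we call \emph{strands}. Either each strand leaves on the side, left or right, on which it entered, or the strands are \emph{crossed}. Which of these occurs depends only on the four fixed labels, and changing any one of those labels reverses it.
\end{lemma}

\begin{proof}
Let $y\to y'$ be a middle move of $P$. On every edge, at least one of $\xi$ and $\eta$ is free. Working forward from the start of $P$ to $y$, label each edge so that its tail is a junction. Working backward from the end of $P$ to $y'$, label each edge so that its head is a junction. On $y\to y'$, choose $\xi$ to make $y$ a left junction and $\eta$ to make $y'$ a right junction.

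Over one vertex of $\bar\cD_m$, the pattern \eqref{track} becomes $L\to A\to R\to B\to L$. If the vertex is a junction on one side only, the strand on that side traverses both runs and leaves on the same side. If it is a junction on both sides, each strand traverses one run and changes sides. So the strands are crossed exactly when the number of left junctions plus the number of right junctions differs in parity from the number of vertices of $P$. That total is congruent to the sum of the four fixed labels, read along a preimage of $P$.
\end{proof}

We call a labeling of $P$ as in the lemma a \emph{sweep}.

\subsection{The induction}

An ordered pair $(X,Y)$ of $\omega$-invariant covers of $\cD_m$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $c(X)+c(Y)$ is odd, and $c(\bar X)+c(\bar Y)\equiv m\pmod2$;
\item[(b)] $\bar X\setminus\bar Y$ contains exactly one left move $e$, $\bar Y\setminus\bar X$ contains exactly one left move $f$, and these have the same tail;
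\item[(c)] every component of the spanning subgraph $\bar X\cap\bar Y$ is a path containing a middle move;
\item[(d)] $\bar X\cup\{f\}$ is connected;
\item[(e)] if $m$ is odd, then $c(\bar X)=1$, and $\bar X\cap\bar Y$ contains two consecutive middle moves.
\end{enumerate}
We call the components in (c) the \emph{common paths}. We also write $e,f$ for preimages in $\cD_m$ having the same tail.

\begin{lemma}\label{join}
Let $(X,Y)$ be good, and let $P^*$ be a common path. The edges outside the common paths can be labeled equivariantly so that the following holds for any sweeps of the common paths. Either $c(\bar Z)=1$, or $c(\bar Z)=2$ and the two strands over $P^*$ lie on different cycles.
\end{lemma}

\begin{proof}
Contract each common path in $\bar X\cup\bar Y$ to a point. The result is a connected directed graph with all in- and out-degrees equal to $2$, so it has an Euler circuit. The circuit prescribes, for each common path, whether its strands should be crossed. If all the prescriptions are met, then $\bar Z$ is a single cycle.

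The label $\xi$ is free on the edges of $\bar X\setminus\bar Y$ other than $e$, and $\eta$ is free on $f$. These edges connect the contracted graph, by (d) and because $e$ lies on a cycle of $\bar X$. By Lemma \ref{sweep}, changing the label of such an edge reverses the crossing at both of its ends. Using a spanning tree rooted at $P^*$, we can therefore meet every prescription except possibly the one at $P^*$. If that one fails, the Euler circuit splits there into two cycles.
\end{proof}

\begin{lemma}\label{ham}
If $\cD_m$ has a good pair, then $\cD_{m+1}$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Form $Z=Z(X,Y)$ as in Lemma \ref{join}. By (a) and Lemma \ref{parity}, $c(Z)$ is odd and $c(\bar Z)\equiv m+1$. If $m$ is even, then $c(\bar Z)=1$. So $c(Z)\leq2$, and hence $c(Z)=1$.

Let $m$ be odd, so that $c(\bar Z)=2$ and $c(Z)=3$. By (e), we may take $P^*$ to contain the image of two consecutive middle moves $y\to y'\to y''$. Label $P^*$ forward as far as $y$ and backward as far as $y''$, as in Lemma \ref{sweep}. The four remaining labels are free, so we can realize either of the following patterns:
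\begin{enumerate}
\item[(I)] $y$ is a junction on the left only, and $y'$ on the right only;
\item[(II)] $y$ and $y'$ are junctions on both sides.
\end{enumerate}
Passing from one pattern to the other changes the status of $y''$ on both sides. So at least one of them gives a sweep, and we use that one.

Let $\alpha,\alpha',\beta,\beta'$ be the cycles of $Z$ containing the lifts that enter $L(y)$, $L(\omega y)$, $R(y)$, $R(\omega y)$, respectively. The first two lie over one cycle of $\bar Z$ and the last two over the other. Since $c(Z)=3$, either $\alpha\neq\alpha'$ or $\beta\neq\beta'$. Following \eqref{track}, we find that the runs lie on these cycles:
\[
\begin{array}{c|cccc}
 & B(\omega y) & B(\omega y') & A(y) & A(y')\\ \hline
\text{(I)} & \alpha' & \beta' & \alpha & \beta'\\
\text{(II)} & \beta' & \alpha' & \alpha & \beta'.
\end{array}
\]
We now give up equivariance and change one label on the single edge $y\to y'$. Changing $\xi$ cyclically permutes the heads of the edges leaving $L_0(y)$, $L_1(y)$, and the end of $B(\omega y')$. These lie on $\alpha,\alpha',\beta'$, in some order. Changing $\eta$ does the same for $R_0(y)$, $R_1(y)$, and the end of $A(y')$, which lie on $\alpha,\beta,\beta'$. One of the two changes therefore merges all three cycles.
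\end{proof}

\begin{lemma}\label{step}
If $\cD_m$ has a good pair, then so does $\cD_{m+1}$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be good. We form $Z=Z(X,Y)$ and $Z'=Z(X,X)$ from equivariant labels $(\xi,\eta)$ and $(\xi,\eta')$, where $\eta=\eta'$ on $X\cap Y$ and $\eta(f)=\eta'(e)$. The last condition can always be imposed, since $e$ and $f$ are left moves. We first record what holds for all such labels.

By Lemma \ref{parity}, $c(Z')$ and $c(\bar Z')$ are even, $c(Z)$ is odd, and $c(\bar Z)\equiv m+1$. This gives (a).

The covers $Z$ and $Z'$ differ in the right lifts of the edges outside $X\cap Y$. Apart from these, they can differ only in edges $A(y)\to R(y)$ where $y$ begins a common path, and in edges $R(y)\to B(y)$ where $y$ ends one. Edges of these last two kinds are right moves. So (b) holds, in either order, with the right lifts of $e$ and $f$.

A component of $Z\cap Z'$ that is a path must begin at the start of a run $B(y)$, or at a vertex $R_c(y)$ where $y$ begins a common path $P$. In the latter case it follows the right lift of $P$ until it enters a run or reaches the end of $P$. In every case it contains a middle move. So (c) holds provided $\bar Z$ and $\bar Z'$ have no cycle in common. Moreover, any run supplies two consecutive middle moves common to both covers.

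If $m$ is even, choose $(\xi,\eta)$ by Lemma \ref{join}. Then $\bar Z$ is a single cycle, and $(Z,Z')$ is good.

If $m$ is odd, we will make $(Z',Z)$ good. Let $e'$ be the edge of $X$ with the same head as $f$. The heads of $e$ and $f$ have opposite second entries, so $e'$ and $e$ are distinct edges of $\bar X\setminus\bar Y$. In particular, $e'$ is not a left move. Label $X\setminus Y$ so that $\eta'(e)=\eta'(e')$, and sweep the common paths of $(X,Y)$. As $\bar X$ is a single cycle, $c(\bar Z')\leq2$, and so $c(\bar Z')=2$ by parity.

Changing $\xi(e')$ and sweeping again reverses the crossing on exactly one of the common paths that $\bar X$ traverses in going from $e$ to $e'$. We can thus arrange that the right lifts of $e$ and $e'$ lie on different cycles of $\bar Z'$. Neither cycle is then contained in $\bar Z$, which gives (c). Since $\eta(f)=\eta'(e)=\eta'(e')$, the right lift of $f$ goes from the tail of the lift of $e$ to the head of the lift of $e'$. It therefore joins the two cycles, which gives (d). Condition (e) is vacuous.
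\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemmas \ref{ham} and \ref{step}, it is enough to find a good pair $(X,Y)$ in $\cD_4$ with $c(X)=1$. Start from $z_0=(-3,-4,2,1)$ and make the $96$ moves with the following indices, calling the successive vertices $z_1,\dots,z_{96}$:
\[
\begin{array}{cccccc}
03421242&32102134&21320234&23012340&21432024&23212023\\
42130240&12320212&42023212&04231024&21202324&20123042.
\end{array}
\]
One checks that each move is legal, that $z_{96}=\omega z_0$, and that the triples $(|x_1|,x_2,x_3)$ of $z_0,\dots,z_{95}$ are distinct. These triples index the $96$ vertices of $\bar\cD_4$. So this path and its image under $\omega$ form a Hamiltonian cycle $X$, with $c(\bar X)=1$.

At $z_2=(4,3,1,2)$, $z_{44}=(-4,3,-1,2)$, and $z_{50}=(1,-4,3,-2)$, the cycle $X$ makes the moves $s_4$, $s_2$, and $s_1$. Define $Y$ by making instead the moves
\[
z_2\xrightarrow{s_2}\omega z_{51},\qquad z_{44}\xrightarrow{s_4}\omega z_3,\qquad z_{50}\xrightarrow{s_0}\omega z_{45},
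\]
and their images under $\omega$. Then $c(\bar Y)=3$ and $c(Y)=4$. The edges $e$ and $f$ are the two that leave $z_{50}$, and each of the three common paths contains the move $s_2$. So $(X,Y)$ is good.
\end{proof}

\section{Other graphs and other orbits}\label{secother}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $\widetilde{C_2}$, firing an end vertex adds its amplitude to the middle vertex, and firing the middle vertex adds twice its amplitude to each end. A regular orbit has $8$ elements, and one such orbit contains the cycle
\[
(2,1,-4)\to(2,-3,4)\to(-4,3,-2)\to(4,-1,-2)\to(2,1,-4).
\]
For $\widetilde{G_2}$, firing the last vertex adds three times its amplitude to the middle vertex, and firing either other vertex adds its amplitude to each neighbor. A regular orbit has $12$ elements, and one such orbit contains the cycle
\[
(-5,1,1)\to(5,-4,1)\to(1,4,-3)\to(1,-5,3)\to(-4,5,-2)\to(-4,-1,2)\to(-5,1,1).
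\]
We claim that every cover contains the displayed cycle. Each edge but the last is either the only edge leaving its tail or the only edge entering its head. The only alternative to the last edge leads to $(4,-3,2)$, respectively $(4,-5,2)$. That vertex is needed as the only successor of $(-4,1,2)$, respectively $(4,1,-2)$. This proves the claim, so there is no Hamiltonian cycle.

Next let $\Gamma$ be $\widetilde{D_n}$ or $\widetilde{E_n}$, with Coxeter number $h$ and highest root $\theta$. Pairing with the simple roots and with $-\theta$ identifies the $nh$ roots of $\Gamma_0$ with one looping orbit. Grade a root $\beta$ by its height if $\beta>0$, and by its height plus one if $\beta<0$. Firing a vertex of $\Gamma_0$ adds a simple root to $\beta$, or changes the sign of a negative simple root. Firing the extending vertex sends a positive root $\beta\neq\theta$ to the negative root $\beta-\theta$, or sends $\theta$ to $-\theta$. In all cases the grade increases by $1$ modulo $h-1$. So every cycle has length divisible by $h-1$. But $nh\equiv n\pmod{h-1}$ and $0<n<h-1$, so this orbit has no cover at all.

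Finally, let $\Gamma=\widetilde{A_{n-1}}$, and let $\ell<n$ be a prime dividing $n$. Consider the orbit of arrangements of $\ell$ ones and $n-\ell$ zeros on $\Z/n$. Each move increases the sum of the positions of the ones by $1$ modulo $n$. Since $n$ does not divide $\binom n\ell$, there is again no cover.
\end{proof}

\subsection{Covers of regular orbits}

We use the following consequence of \cite[Theorem 2.3]{LS}. Grade the vector space $\R W$ by length. There are operators $U$ and $D$ of degrees $1$ and $-1$ such that $DU-UD$ is a positive scalar, and such that $Dw$ is a linear combination of those $s_iw$ which are shorter than $w$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The nonzero eigenvalues of $UD$ in one degree are eigenvalues of $DU$ in the previous degree. By induction, all eigenvalues of $DU$ are positive. So $D$ is surjective in each degree, and its transpose is injective. For a finite set $T\subset W$, let $T^+$ be the set of elements $s_iw$ with $w\in T$ and $s_iw$ longer than $w$. We conclude that $|T^+|\geq|T|$.

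We may assume that $v$ is positive on $\Gamma_0$. Choose a configuration $u$ with all amplitudes positive and $\delta\cdot u=1$. Then $s_iw$ is longer than $w$ exactly when $(wu)_i>0$. Each $w\in W$ is uniquely of the form $gt_\mu$, where $g\in W_0$, $t_\mu u=u+\mu$, and $\mu$ lies in a lattice spanning the hyperplane $\delta\cdot\mu=0$. If $\mu$ has sufficiently large amplitudes on $\Gamma_0$, then $wu=gu+g\mu$ has the same signs as $gv$. Moreover, $s_igt_\mu=g't_{\mu'}$, where $g'v=s_igv$ and $\mu'-\mu$ lies in a fixed finite set.

Let $S\subset Wv$, and let $S^-$ be the set of tails of the edges of $\cG(v)$ with head in $S$. Thus $S^-$ consists of the $s_ix$ with $x\in S$ and $x_i>0$. Let $K$ be a box of lattice points, all with sufficiently large amplitudes on $\Gamma_0$, and put $T=\{gt_\mu: gv\in S,\ \mu\in K\}$. Then
\[
|S|\,|K|=|T|\leq|T^+|\leq|S^-|\,|K'|,
\]
where $K'$ is the set of lattice points within a fixed distance of $K$. Letting the sides of the box tend to infinity gives $|S|\leq|S^-|$. By Hall's marriage theorem, we can choose an incoming edge at every vertex so that the tails are distinct. These edges form a cover.
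\end{proof}

\end{document}
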